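\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\pf}{{\sc Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Parallel spinors and the holonomy groups $\Sp_m\times\Z_d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
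We construct compact Riemannian manifolds with holonomy $\Sp_m\times\Z_7$, for infinitely many $m$, starting with $m=6$. They carry parallel spinors, and they are the first Enriques manifolds of index other than $2$, $3$ or $4$. We also determine all pairs $(m,d)$, $d$ odd, for which $\Sp_m\times\Z_d$ is the holonomy group of a quotient of a compact hyperk\"ahler manifold of known deformation type. Up to the existence of new deformation types, this gives the exact list of holonomy groups of compact irreducible manifolds with parallel spinors. On complete non--compact manifolds every pair $(m,d)$ occurs.
\end{abstract}

\section{Introduction}

Building on work of McInnes \cite{McI}, Wang \cite{Wa} listed the possible holonomy groups of irreducible, non--simply connected manifolds with parallel spinors. Moroianu and Semmelmann \cite{MS} proved that each group of the list does give rise to a spin structure with parallel spinors, and they realized most of these groups by examples. For compact manifolds they left one family open:

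(Q) For which $m$, and which odd $d>1$ dividing $m+1$, is $\Sp_m\times\Z_d$ the holonomy group of a compact Riemannian manifold?

Such a manifold is a free quotient of a hyperk\"ahler manifold by a cyclic group of order $d$, that is, an {\em Enriques manifold of index $d$}. Oguiso and Schr\"oer \cite{OS} and Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti \cite{BNS} found Enriques manifolds of index $2$, $3$ and $4$, which settles (Q) for $d=3$. No other index has been found since (see \cite{BPS} for a recent account). Lists of a priori possible indices were given by Pacienza and Sarti \cite{PS}, and O'Grady's ten--dimensional deformation type was excluded in \cite{BGGG}.

We prove that the index $7$ occurs, and we answer (Q) completely for the known deformation types of hyperk\"ahler manifolds (Theorem \ref{main} below). The pairs which occur are exactly

\begin{itemize}
\item $d=3$ and $m\equiv2\pmod 3$;
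\item $d=7$ and $m+1=7k$, where every prime factor of $k$ is congruent to $1$, $2$ or $4$ modulo $7$ (so $m=6,13,27,55,76,\ldots$).
\end{itemize}

The existence statement is unconditional. We are not able to remove the hypothesis on the deformation type from the non--existence statement: what we prove is that any further pair would come from a new hyperk\"ahler manifold. The smallest new example has real dimension $24$, a one--dimensional space of parallel spinors, and no Ricci--flat deformation other than scaling.

The known examples are built from automorphisms of surfaces, whose fixed points on Hilbert schemes can be inspected directly. Our automorphisms come from the Torelli theorem and we have no explicit model for them. The idea is to lift them to a torus bundle. An automorphism with a fixed point has a lift of the same order, and the translations of a generalized Kummer manifold lift to a Heisenberg group. We show that the non--commutativity of this group prevents some automorphism of order $7$ from having a lift of order $7$.

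In the last section we realize all the groups $\Sp_m\times\Z_d$ by complete non--compact manifolds. It follows that in the non--compact case some groups have to be added to the table used in \cite[Theorem 4.2]{MS}.

\section{Preliminaries}

Throughout, $d>1$ is odd, and the factor $\Z_d$ of $\Sp_m\times\Z_d\subset\Un_{2m}$ consists of the scalar $d$--th roots of unity.

\begin{lemma}\label{count}
Let $M$ have holonomy $\Sp_m\times\Z_d$. Then $M$ has a spin structure whose parallel spinors form a space of dimension
$$N(m,d)=\#\{j\in\{0,\ldots,m\}\ |\ 2j\equiv m \bmod d\},$$
and no other spin structure has a non--zero parallel spinor. If $d$ divides $m+1$, then $N(m,d)=(m+1)/d$.
\end{lemma}

\pf As $\Sp_m$ is simply connected and $d$ is odd, the holonomy group has a unique lift to $\Spin_{4m}$. By \cite[Lemmas 3.1 and 4.1]{MS}, this lift defines a spin structure, which is the only one that can carry parallel spinors. The spin representation restricts to $\Ext^*\C^{2m}\otimes\det^{-1/2}$. Its $\Sp_m$--invariants are spanned by the powers $\sigma^j$, $0\le j\le m$, of the symplectic form, and $\lambda\in\Z_d$ acts on $\sigma^j$ by $\lambda^{2j-m}$.
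\qed

A compact hyperk\"ahler manifold will mean a simply connected compact K\"ahler manifold $X$ such that $H^{2,0}(X)$ is spanned by a symplectic form $\sigma$. If $\dim_\C X=2m$, its Ricci--flat K\"ahler metrics have holonomy $\Sp_m$, and $H^{*,0}(X)$ is spanned by $1,\sigma,\ldots,\sigma^m$ (\cite{Bea}). The next lemma is well known (cf.\ \cite{McI}, \cite{OS}).

\begin{lemma}\label{quot}
The compact manifolds with holonomy $\Sp_m\times\Z_d$ are the quotients $X/\langle\varphi\rangle$, where $X$ is a compact hyperk\"ahler manifold of complex dimension $2m$ and $\varphi$ generates a free holomorphic action of $\Z_d$, endowed with Ricci--flat K\"ahler metrics. In this situation $d$ divides $m+1$ and $\varphi^*\sigma=\xi\sigma$ for a primitive $d$--th root of unity $\xi$.
\end{lemma}

\pf A compact manifold with this holonomy is K\"ahler, Ricci--flat and locally irreducible. By the Cheeger--Gromoll theorem its universal cover is compact, hence hyperk\"ahler.

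Now let a finite group $\pi$ of order $e$ act freely and holomorphically on a compact hyperk\"ahler manifold $X$. If $\gamma\ne1$ and $\gamma^*\sigma=\xi\sigma$, the holomorphic Lefschetz formula gives $1+\xi+\cdots+\xi^m=0$. Thus $\pi$ embeds into the group of $(m+1)$--th roots of unity. By Yau's theorem every invariant K\"ahler class contains an invariant Ricci--flat metric. The holonomy group of $X/\pi$ consists of the unitary maps which multiply $\sigma$ by an $e$--th root of unity. This group has $e$ components, and equals $\Sp_m\times\Z_e$ if $e$ is odd.
\qed

We say that $X$ is {\em of known type} if it is a deformation of the Hilbert scheme $S^{[m]}$ of a K3 surface, of a generalized Kummer variety $\Kum_m(A)$, or of one of O'Grady's two examples, which have $m=3$ and $m=5$. Recall that $\Kum_m(A)$ parametrizes the subschemes of length
$$n:=m+1$$
of an abelian surface $A$ whose points add up to zero. We collect the facts we need about this type; $U$ denotes the hyperbolic plane.

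\begin{theorem}\label{facts}
Let $m\ge2$ and let $X$ be of type $\Kum_m$.
\begin{itemize}
\item[\rm(a)] {\rm(\cite{Bea})} The lattice $H^2(X,\Z)$ is isometric to $\Lambda_n=U^3\oplus\langle-2n\rangle$.
\item[\rm(b)] {\rm(\cite{BNS}, \cite[Theorem 2.1]{HT})} The group $\Aut_0(X)$ of automorphisms acting trivially on $H^2(X,\Z)$ is $\Gamma\rtimes\Z_2$, where $\Gamma\simeq(\Z_n)^4$ and $\Z_2$ acts by inversion. It deforms with $X$, so that $(X,\Gamma)$ is equivariantly diffeomorphic to $\Kum_m(A)$ with the group $A[n]$ of translations by $n$--torsion points.
\item[\rm(c)] {\rm(\cite[Theorem 1.4]{Ma2}, \cite{Mo})} An isometry of $H^2(X,\Z)$ of determinant $1$, which preserves the orientation of positive $3$--planes and acts trivially on the discriminant group, is a monodromy operator.
\item[\rm(d)] {\rm(\cite{Ve}, \cite[Theorem 1.3]{Ma1})} A monodromy operator which preserves the Hodge structure of $H^2(X,\Z)$ and fixes a K\"ahler class is induced by an automorphism.
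\item[\rm(e)] {\rm(\cite{Hu})} Every $\sigma\in\Lambda_n\otimes\C$ with $(\sigma,\sigma)=0$ and $(\sigma,\bar\sigma)>0$ is the period of a marked manifold of type $\Kum_m$. Such a manifold is projective if it has an integral $(1,1)$--class of positive square.
\end{itemize}
\end{theorem}

We also use standard facts on lattices (\cite{Ni}). The orthogonal complement of any primitive vector $v$ of square $2n$ in $U^4$ is isometric to $\Lambda_n$. An isometry of $v^\perp$ extends to an isometry of $U^4$ fixing $v$ if and only if it acts trivially on the discriminant group.

\section{A Lefschetz criterion}

In this section we find the necessary conditions on $(m,d)$. They come from the Lefschetz formula for the cotangent bundle.

\begin{lemma}\label{lef}
Let $X$ be of type $S^{[m]}$ or $\Kum_m$, $m\ge3$. Let $\psi$ be an automorphism of odd order without fixed points, with $\psi^*\sigma=\xi\sigma$, and let $t$ and $s$ be its traces on $H^{1,1}(X)$ and $H^{2,1}(X)$. Then there is a root of unity $\varepsilon$ of odd order such that
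\begin{equation}\label{trace}
t-(1+\xi^{-1})\,s+(1+\xi^{-1}+\xi^{-2})\,\varepsilon=0 .
\end{equation}
\end{lemma}

\pf Write $h=\sum h^{p,q}x^py^q$ for the Hodge polynomial, $Z^{(k)}$ for the symmetric products of a surface $Z$, and $r_k=1+y^2+\cdots+y^{2k}$. Modulo $x^2$, the formulas of G\"ottsche and Soergel \cite{GS} read
\begin{align*}
h(S^{[m]})&\equiv h(S^{(m)})+xy\,h(S)\,h(S^{(m-2)}),\\
h(A)\,h(\Kum_m(A))&\equiv h(A^{(m+1)})+xy\,h(A)\,h(A^{(m-1)}).
\end{align*}
Here $h(S^{(k)})\equiv r_k+20xy\,r_{k-1}$ and $h(A^{(k)})\equiv(1+y)^2r_{k-1}+2x(1+y)^4r_{k-2}$ for $k\ge2$. Taking the coefficient of $x$ we get
\begin{equation}\label{hodge}
\sum_p h^{p,1}(X)\,y^p=h^{1,1}\,y\,r_{m-1}+h^{2,1}\,y^2r_{m-2}+y^3r_{m-3},
\end{equation}
where $(h^{1,1},h^{2,1})$ is $(21,0)$ in the first case and $(5,4)$ in the second.

Let $\Omega^p_0$ be the bundle of $\sigma$--primitive holomorphic $p$--forms, and $V_p=H^1(X,\Omega_0^p)$. The Lefschetz decomposition with respect to $\sigma$ gives
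$$H^{*,1}(X)=\bigoplus_{p=0}^m\ \bigoplus_{j=0}^{m-p}\sigma^jV_p .$$
By (\ref{hodge}), $V_1=H^{1,1}$, $V_2=H^{2,1}$, $V_3$ is a line, and the other $V_p$ vanish. Let $\varepsilon$ be the eigenvalue of $\psi$ on $V_3$. The complex conjugate of the holomorphic Lefschetz formula for $\Omega^1$ is
$$-t\sum_{j=0}^{m-1}\xi^j+s\sum_{j=0}^{m-2}\xi^j-\varepsilon\sum_{j=0}^{m-3}\xi^j=0 .$$
Since $\sum_{j=0}^m\xi^j=0$ and $\xi^{m+1}=1$, this is (\ref{trace}).
\qed

Call a positive integer {\em admissible} if all its prime factors are congruent to $1$, $2$ or $4$ modulo $7$. By quadratic reciprocity, a multiple $n$ of $7$ has the property that $-7$ is a square modulo $4n$ if and only if $n/7$ is admissible.

\begin{proposition}\label{nec}
Let $X$ be of known type and let $\varphi$ generate a free holomorphic action of $\Z_d$ on $X$. Then either $d=3$, or $d=7$, $X$ is of type $\Kum_m$ and $(m+1)/7$ is an admissible integer.
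\end{proposition}

\pf Suppose $d\ge5$. As $d$ divides $m+1$, we have $m\ge4$ and $X$ is not of O'Grady type.

Let $X$ be of type $S^{[m]}$ and apply Lemma \ref{lef} to a power $\psi\ne1$ of $\varphi$. Then $s=0$ and $t=-\varepsilon\xi^{-1}(1+\xi+\xi^{-1})$. The trace $t$ is real. So either $1+\xi+\xi^{-1}=0$, or the root of unity $\varepsilon\xi^{-1}$, which has odd order, is real and hence equal to $1$. In both cases the trace $t+\xi+\xi^{-1}$ of $\psi$ on $H^2(X)$ equals $-1$. Since $b_2=23$, the invariant part of $H^2(X)$ has dimension $(23-(d-1))/d$. Thus $d$ divides $24$, a contradiction.

So $X$ is of type $\Kum_m$. The isometry $g=\varphi^*$ of the rank $7$ lattice $H^2(X,\Z)$ fixes a K\"ahler class, and the cyclotomic polynomial $\Phi_d$ divides its characteristic polynomial. Hence $d\in\{5,7,9\}$.

Let $d=5$ and choose the generator $\varphi$ so that $\xi=e^{4\pi i/5}$. The characteristic polynomial of $g$ is $(x-1)^3\Phi_5$, so $t=2-\xi-\xi^{-1}>3.6$. On the other hand $|s|\le4$ and $|1+\xi^{-1}|=|1+\xi^{-1}+\xi^{-2}|<0.62$. This contradicts (\ref{trace}).

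Let $d=7$ or $9$, so that the characteristic polynomial is $(x-1)\Phi_d$. On the discriminant group $\Z_{2n}$ every isometry acts by a square root of $1$, so $g$, having odd order, acts trivially. Write $H^2(X,\Z)=v^\perp\subset U^4$ and extend $g$ by $gv=v$. The invariant lattice $R\subset U^4$ has rank $2$ and is positive definite, because $R\otimes\R$ contains $v$ and a K\"ahler class. Let $K=R^\perp$. As $g$ acts trivially on $K^*/K\simeq R^*/R$, this group is a quotient of $K^*/(1-g)K^*$, which has prime order $p=\Phi_d(1)$. Completing $v$ to a basis of the even lattice $R$, we find $\det R=4nc-b^2$ with $b,c\in\Z$. This cannot be $1$, so it is $p$, and $-p$ is a square modulo $4n$. For $d=9$ we have $p=3$ and $9\,|\,n$, which is impossible. For $d=7$ we have $p=7$, and $n/7$ is admissible.
\qed

\section{Fixed points and torus bundles}

We now turn to existence. Our tool is a concrete form of the obstruction to lifting group actions to torus bundles (cf.\ \cite{HY}). An obstruction with a similar role appears for actions on derived categories in \cite{BO}.

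Let a finite group $G$ act on a compact simply connected manifold $X$, and let $K\subset H^2(X,\Z)$ be an invariant subgroup. Then $G$ acts on the torus $T=\Hom(K,\Un(1))$ by $(\gamma t)(a)=t(\gamma^*a)$. Fix an invariant metric and denote by $\omega_a$ the harmonic representative of $a\in K$. Let $E\to X$ be a principal $T$--bundle with connection, such that the line bundle associated to each character $a$ of $T$ has Chern form $\omega_a$.

A {\em lift} of $\gamma\in G$ is a diffeomorphism $\tilde\gamma$ of $E$ which covers $\gamma$, preserves the horizontal distribution, and satisfies $\tilde\gamma\circ t\circ\tilde\gamma^{-1}=\gamma t$ for $t\in T$. On a simply connected manifold a $T$--bundle with connection is determined up to isomorphism by its curvature. Hence lifts exist, and two lifts of $\gamma$ differ by an element of $T$. The lifts form a group $\tilde G$, which is an extension of $G$ by $T$.

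\begin{lemma}\label{obs}
Suppose that $\varphi\in G$ satisfies $\varphi^p=1$, and that $1+\varphi^*+\cdots+(\varphi^*)^{p-1}$ vanishes on $K$. Then $o(\varphi):=\tilde\varphi^{\,p}\in T$ does not depend on the lift $\tilde\varphi$. If $\varphi$ has a fixed point, then $o(\varphi)=1$.
\end{lemma}

\pf We have $(t\tilde\varphi)^p=t\cdot\varphi t\cdots\varphi^{p-1}t\cdot\tilde\varphi^{\,p}=\tilde\varphi^{\,p}$. If $\varphi$ has a fixed point, some lift fixes a point of the fibre over it. Its $p$--th power is an element of $T$ with a fixed point on $E$, hence trivial.
\qed

Let $\Gamma\subset G$ be an abelian normal subgroup acting trivially on $H^2(X,\Z)$. Then $T$ is central in the preimage of $\Gamma$, and the commutators of lifts define a $G$--equivariant homomorphism
$$c_K:\Ext^2\Gamma\to T,\qquad c_K(\tau\wedge\tau')=\tilde\tau\tilde\tau'\tilde\tau^{-1}\tilde\tau'^{-1}.$$
Since $X$ is simply connected, there is a piecewise smooth square $D:[0,1]^2\to X$ with $D(1,y)=\tau D(0,y)$ and $D(x,1)=\tau'D(x,0)$. Choose $\tilde\tau$ and $\tilde\tau'$ so that, on the fibre over $D(0,0)$, they are the parallel transports along the two edges issuing from this point. Then $\tilde\tau\tilde\tau'$ and $\tilde\tau'\tilde\tau$ are the parallel transports along the two halves of $\partial D$. Therefore, with a sign depending only on conventions,
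\begin{equation}\label{comm}
c_K(\tau\wedge\tau')(a)=\exp\Big(\pm2\pi i\int_D\omega_a\Big).
\end{equation}
The integral over $\partial D$ of a $\Gamma$--invariant $1$--form vanishes. So in (\ref{comm}) we may replace $\omega_a$ by any $\Gamma$--invariant form representing $a$ on a $\Gamma$--invariant open set containing the square. In particular $c_K$ depends only on the smooth action of $\Gamma$, and $c_K(\tau\wedge\tau')$ is the restriction to $K$ of the character $c(\tau\wedge\tau')$ obtained from the whole group $H^2(X,\Z)$.

For holomorphic line bundles on manifolds of Kummer type this commutator pairing was studied by O'Grady \cite{OG}. We need it for all integral classes.

\begin{lemma}\label{inj}
If $X$ is of type $\Kum_m$ and $\Gamma\simeq(\Z_n)^4$ is as in Theorem \ref{facts}, then the homomorphism $c:\Ext^2\Gamma\to\Hom(H^2(X,\Z),\Un(1))$ is injective.
\end{lemma}

\pf By Theorem \ref{facts}(b) we may take $X=\Kum_m(A)$, $A=\R^4/\Z^4$ and $\Gamma=A[n]$. Let $X^\circ$ be the open set of reduced subschemes. For an integral alternating form $\alpha$ on $\Z^4$, the form $\sum_i{\rm pr}_i^*\alpha$ on $A^n$ induces a $\Gamma$--invariant form on $X^\circ$, which represents the restriction of a class $a\in H^2(X,\Z)$ (\cite{Bea}).

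Let $\tau=u/n$ and $\tau'=u'/n$, with $u,u'\in\Z^4$. For generic points $p_1,\ldots,p_n\in A$ with sum zero, put
$$D(x,y)=\Big\{p_1+\tfrac{1-n}{n}(xu+yu'),\ p_2+\tfrac1n(xu+yu'),\ \ldots,\ p_n+\tfrac1n(xu+yu')\Big\}.$$
These $n$ points add up to zero. They remain distinct, since the points $xu+yu'$ fill a subset of $A$ of dimension at most $2$, which the differences $p_1-p_j$ avoid. Thus $D$ is a square in $X^\circ$ of the required kind, and
$$\int_D\sum_i{\rm pr}_i^*\alpha=\frac{(1-n)^2+(n-1)}{n^2}\,\alpha(u,u')=\frac{n-1}{n}\,\alpha(u,u').$$
Hence $c(\tau\wedge\tau')(a)=\exp(\mp2\pi i\,\alpha(u,u')/n)$. As $\alpha$ varies, these characters separate the elements of $\Ext^2\Gamma$.
\qed

The following result is the heart of the paper.

\begin{theorem}\label{free}
Let $X$ be of type $\Kum_m$, where $m+1$ is divisible by $7$ and not by $49$. If some automorphism of $X$ acts on $H^2(X,\Z)$ by an isometry $g$ of order $7$, then $g$ is also induced by an automorphism of order $7$ without fixed points.
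\end{theorem}

\pf {\em Step 1: an automorphism of order $7$.} Let $G$ be the finite group of automorphisms which act on $H^2(X,\Z)$ by powers of $g$. All elements of $\Aut_0(X)\setminus\Gamma$ are involutions, so $\Gamma$ is generated by the elements of order $n$ of $\Aut_0(X)$ and is normal in $G$. The group $G/\Gamma$ has order $14$ and a normal subgroup of order $2$, so it is cyclic. Choose $f_0\in G$ which induces $g$ and generates $G/\Gamma$. Then $f_0^7\in\Aut_0(X)\setminus\Gamma$ is an involution. Thus $f=f_0^8$ has order $7$ and induces $g$.

We apply the construction above to $K=\ker\Phi_7(g)$. This is a primitive sublattice of rank $6$, so $H^2(X,\Z)/K\simeq\Z$. As a module over the principal ideal domain $\Z[x]/\Phi_7$ it is free of rank one. Consequently $K/7K\simeq\F_7[x]/(x-1)^6$, and $f$ acts on the $7$--torsion subgroup $T[7]\simeq\F_7^6$ of $T$ by a single unipotent Jordan block.

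{\em Step 2: the action on translations.} Let $B\simeq\F_7^4$ be the $7$--torsion subgroup of $\Gamma$, written additively. It is a direct summand of $\Gamma$, on which $f$ acts unipotently by conjugation. If an element of $\Ext^2B$ lies in the kernel of $c_K$, its image under $c$ is a character of $H^2(X,\Z)/K\simeq\Z$ of order dividing $7$. By Lemma \ref{inj} this kernel has dimension at most $1$. So $c_K(\Ext^2B)\subset T[7]$ has dimension at least $5$, whereas the kernel of $(f-1)^4$ on $T[7]$ has dimension $4$. Therefore
\begin{equation}\label{nz}
c_K\big((f-1)^4\Ext^2B\big)\ne\{1\}.
\end{equation}
Choose a Jordan basis of $B$ for $f-1$, and give the weights $0,1,2,\ldots$ to the successive vectors of each chain. On $\Ext^2B$ the operator $f-1$ raises the total weight by at least $1$. If all chains had length at most $3$, the weights of $\Ext^2B$ would lie between $0$ and $3$, contradicting (\ref{nz}). So there is a single chain
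$$e_j=(f-1)^j\tau,\qquad 0\le j\le3,\qquad (f-1)^4\tau=0 .$$
The weights of $\Ext^2B$ now lie between $1$ and $5$, so $(f-1)^4\Ext^2B\subset\F_7\,e_2\wedge e_3$. By (\ref{nz}),
\begin{equation}\label{top}
c_K(e_2\wedge e_3)\ne1 .
\end{equation}

{\em Step 3: a sum of commutators.} Put $\tau_i=f^i\tau=\sum_a\binom ia e_a$. Since $\sum_{i<j}\binom ia=\binom j{a+1}$, we have
$$Q:=\sum_{0\le i<j\le6}\tau_i\wedge\tau_j=\sum_{a\ne b}S_{ab}\,e_a\wedge e_b,\qquad S_{ab}=\sum_{j=0}^6\binom j{a+1}\binom jb .$$
The summand of $S_{ab}$ is a polynomial in $j$ over $\F_7$ of degree $a+b+1$, and a polynomial of degree less than $6$ sums to zero over $\F_7$. Only $S_{23}=517\equiv-1$ and $S_{32}=281\equiv1$ remain. Hence $Q=-2\,e_2\wedge e_3$, and $c_K(Q)\ne1$ by (\ref{top}).

{\em Step 4: conclusion.} We have $\tau_0+\cdots+\tau_6=(f-1)^6\tau=0$. So, in multiplicative notation, the three automorphisms $f$, $\tau f$ and $\tau^{-1}f$ all have order $7$. They induce $g$, and Lemma \ref{obs} applies to them. Choose lifts $\tilde f$, $\tilde\tau$ and set $\tilde\tau_i=\tilde f^i\tilde\tau\tilde f^{-i}$. Then
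$$o(\tau f)=\tilde\tau_0\tilde\tau_1\cdots\tilde\tau_6\;o(f),\qquad o(\tau^{-1}f)=\tilde\tau_0^{-1}\tilde\tau_1^{-1}\cdots\tilde\tau_6^{-1}\;o(f).$$
If all three automorphisms had fixed points, we would get $\tilde\tau_0\cdots\tilde\tau_6=1=\tilde\tau_6\cdots\tilde\tau_0$. But the commutators of the $\tilde\tau_i$ lie in $T$ and commute with them, so
$$\tilde\tau_0\cdots\tilde\tau_6=c_K(Q)\;\tilde\tau_6\cdots\tilde\tau_0 .$$
This contradicts Step 3.
\qed

\section{Holonomy groups of compact manifolds}

It remains to find manifolds to which Theorem \ref{free} applies. They are contained in the classification of non--symplectic automorphisms of prime order by Brandhorst and Cattaneo \cite{BC}, which is made modulo $\Aut_0(X)$. We give a direct construction.

\begin{lemma}\label{exist}
If $(m+1)/7$ is an admissible integer, there is a manifold $X$ of type $\Kum_m$ with an automorphism which acts on $H^2(X,\Z)$ with order $7$ and multiplies $\sigma$ by $e^{2\pi i/7}$.
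\end{lemma}

\pf Let $K=\{x\in\Z^7\ |\ \sum x_i=0\}$, let $g$ be the cyclic permutation of the coordinates, and let $\langle\cdot,\cdot\rangle$ be the standard scalar product. We endow $K$ with the even $g$--invariant form
$$(x,y)=\langle x,(g+g^{-1})y\rangle .$$
The eigenvalues $2\cos(2\pi j/7)$, $j=1,2,3$, of $g+g^{-1}$ are algebraic units, and only the first is positive. So $K$ has signature $(2,4)$ and the same dual lattice as for $\langle\cdot,\cdot\rangle$. Thus $K^*/K\simeq\Z_7$ is generated by $w=\frac17(6,-1,\ldots,-1)$, which satisfies $(w,w)=-2/7$ and $gw-w\in K$.

By assumption there are integers $b,c$ with $4nc-b^2=7$. Let $R$ be the lattice with Gram matrix $\left(\begin{smallmatrix}2n&b\\ b&2c\end{smallmatrix}\right)$ and let $v$ be its first basis vector. The only reduced even positive definite Gram matrix of determinant $7$ is $\left(\begin{smallmatrix}2&1\\ 1&4\end{smallmatrix}\right)$, so $R^*/R\simeq\Z_7$ has a generator $w'$ with $(w',w')=2/7$. Then
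$$L=(K\oplus R)+\Z(w+w')$$
is even and unimodular of signature $(4,4)$, hence isometric to $U^4$. The isometry $g$ extends to $L$ by the identity on $R$, and $v$ is primitive in $L$. So $g$ acts on $v^\perp\simeq\Lambda_n$, trivially on the discriminant group. Having odd order, it has determinant $1$ and preserves the orientation of positive $3$--planes.

Let $\sigma\in K\otimes\C$ be an eigenvector of $g$ for $e^{2\pi i/7}$. Then $(\sigma,\sigma)=0$ and $(\sigma,\bar\sigma)>0$. Let $X$ be a marked manifold with period $\sigma$. An integral class orthogonal to $\sigma$ is orthogonal to $K$, because $\Phi_7$ is irreducible. The N\'eron--Severi group of $X$ is therefore $R\cap v^\perp$, which has rank one and is positive definite. So $X$ is projective and $g$ fixes an ample class. By Theorem \ref{facts}(c) and (d), $g$ is induced by an automorphism.
\qed

\begin{theorem}\label{main}
Let $d>1$ be odd. There is a compact Riemannian manifold with holonomy $\Sp_m\times\Z_d$ whose universal cover is of known type if and only if
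\begin{itemize}
\item[\rm(i)] $d=3$ and $m\equiv2\pmod3$, or
\item[\rm(ii)] $d=7$ and $m+1=7k$, where all prime factors of $k$ are congruent to $1$, $2$ or $4$ modulo $7$.
\end{itemize}
Such a manifold has a unique spin structure, whose parallel spinors form a space of dimension $(m+1)/d$.
\end{theorem}

\pf The conditions are necessary by Lemma \ref{quot} and Proposition \ref{nec}. In case (ii), Lemma \ref{exist} and Theorem \ref{free} provide an automorphism of order $7$ without fixed points. As $7$ is prime, it generates a free action, and Lemma \ref{quot} applies.

Case (i) is due to \cite{OS} and \cite{BNS}; we recall their example. Let $\omega=e^{2\pi i/3}$, $C=\C/\Z[\omega]$ and $A=C\times C$. Choose $u\in C$ of order $3$ and $z\in C[n]$ with $\frac n3(2+\omega)z\ne0$. The map $(x,y)\mapsto(x+u,\omega y+z)$ generates a free action of $\Z_3$ on $A$, and induces an automorphism of $\Kum_m(A)$. The cycle of an invariant subscheme would be a sum of $n/3$ orbits, and its second coordinates would add up to $\frac n3(2+\omega)z\ne0$. So there is no fixed point.

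The last assertion follows from Lemma \ref{count} and $H^1(M,\Z_2)=\Hom(\Z_d,\Z_2)=0$.
\qed

This sharpens the compact part of the classification in \cite{Wa} and \cite{MS} as follows; $N$ is the dimension of the space of parallel spinors.

\begin{corollary}
Every group in Table 1 is the holonomy group of a compact, irreducible, non--simply connected manifold with parallel spinors. If such a manifold has any other holonomy group, its universal cover is a hyperk\"ahler manifold which is not of known type.
\end{corollary}

\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
$\Hol(M)$ & $\dim M$ & $N$ & conditions\\ \hline\hline
$\SU_m$ & $2m$ & $2$ & $m\ge3$ odd\\ \hline
$\SU_m\rtimes\Z_2$ & $2m$ & $1$ & $m\equiv0\pmod4$\\ \hline
$\Sp_m\times\Z_3$ & $4m$ & $(m+1)/3$ & $m\equiv2\pmod3$\\ \hline
$\Sp_m\times\Z_7$ & $4m$ & $(m+1)/7$ & $(m+1)/7$ admissible\\ \hline
$G_2$ & $7$ & $1$ & \\ \hline
\end{tabular}

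\medskip
Table 1.
\end{center}

\pf By Wang's theorem (\cite[Table 2]{MS}), the holonomy group is one of those in the first, second and last rows, or $\Sp_m\times\Z_d$ with $d>1$ odd. The latter groups are covered by Theorem \ref{main}. The second and last rows are realized in \cite[Section 5]{MS}. For the first row, take the intersection of $m+1$ general diagonal quadrics in $\CP^{2m+1}$ and change the signs of $m+1$ coordinates. This involution is free, and for $m$ odd it preserves the holomorphic volume form.
\qed

\section{Examples and further remarks}

{\bf 1. $M$ compact.} The new examples are as rigid as a Ricci--flat manifold can be.

\begin{proposition}
The compact manifolds with holonomy $\Sp_m\times\Z_7$ constructed above have $b_2=1$, and their metrics have no non--zero infinitesimal Einstein deformations. In particular they are isolated among Ricci--flat metrics, up to scaling and diffeomorphisms.
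\end{proposition}

\pf Write $M=X/\langle\varphi\rangle$ and $\varphi^*\sigma=\xi\sigma$. The eigenvalues of $\varphi$ on $H^{1,1}(X)$ are $1,\xi^{\pm2},\xi^{\pm3}$, so $b_2(M)=1$. On $H^1(X,TX)\simeq H^{1,1}(X)\otimes(\C\sigma)^*$ there is no invariant vector, so $H^1(M,TM)=0$. By Koiso's results (\cite[Chapter 12]{Be}), the Hermitian part of an infinitesimal Einstein deformation of a Ricci--flat K\"ahler metric corresponds to a primitive harmonic $(1,1)$--form, and the skew--Hermitian parts inject into $H^1(M,TM)$. So both vanish, and the metric is isolated (loc.\ cit.).
\qed

{\bf 2. $M$ non--compact.} The non--compact examples of \cite{MS} are incomplete. We show that completeness puts no restriction on $(m,d)$. The construction uses toric hyperk\"ahler manifolds (cf.\ \cite{BD}); for $m=1$ it gives known quotients of ALE spaces (\cite{Su}).

\begin{theorem}\label{complete}
For every $m\ge1$ and every odd $d>1$ there is a complete Riemannian manifold with holonomy $\Sp_m\times\Z_d$. A manifold with this holonomy has a spin structure with non--zero parallel spinors if and only if $m$ is even or $d\le m$.
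\end{theorem}

\pf The second statement is the condition $N(m,d)>0$ of Lemma \ref{count}.

Let $Z$ be the Gibbons--Hawking ALE space \cite{GH} whose centres are the $d$--th roots of unity in the horizontal plane of $\R^3=\C\times\R$. It is a complete hyperk\"ahler $4$--manifold with a triholomorphic circle action. The moment map $\mu:Z\to\R^3$ is the orbit map, and the action is free except at the $d$ fixed points over the centres. The rotation by $2\pi/d$ about the vertical axis lifts to an isometry $\rho$, which commutes with the circle action and rotates the complex structures in the same way. We choose the lift which is the identity over the axis; then $\rho^d=1$.

Put $\kappa=(0,1)\in\C\times\R$ and consider the hyperk\"ahler quotient (\cite{HKLR})
$$Y=\Big\{(z_0,\ldots,z_m)\in Z^{m+1}\ \Big|\ \sum\mu(z_i)=\kappa\Big\}\Big/\,\Un(1).$$
Since $\kappa$ is not horizontal, the circle acts freely on the level set. So $Y$ is a complete hyperk\"ahler $4m$--manifold. It is connected, as it maps properly onto $\R^{3m}$ with connected fibres.

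Let $\theta\in\Un(1)$ have order $d$, and let $\varphi$ be the isometry of $Y$ induced by $(\theta\rho,\rho,\ldots,\rho)$. Suppose that $\varphi^j$, $0<j<d$, fixes $[z_0,\ldots,z_m]$. Then all $\mu(z_i)$ lie on the axis, where $\rho$ is trivial and the circle acts freely. This forces $\theta^j=1$, which is false. Thus $\varphi$ generates a free action of $\Z_d$. It preserves the vertical complex structure and multiplies the corresponding symplectic form by a primitive $d$--th root of unity. As in Lemma \ref{quot}, $Y/\langle\varphi\rangle$ has holonomy $\Sp_m\times\Z_d$, provided that $Y$ has holonomy $\Sp_m$.

To check this, let $\nu=\kappa-(m+1,0)$ and let $I$ be the complex structure in the direction $\nu$. The ray from the centre $(1,0)$ in the direction $\nu$ meets no other centre. Its preimage in $Z$ is an $I$--holomorphic copy of $\C$, on which the circle acts with weight $\pm1$. The K\"ahler quotient of the product of $m+1$ such curves is a complex Lagrangian submanifold $P\simeq\CP^m$ of $(Y,I)$, which lifts to the universal cover $\tilde Y$.

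If the restricted holonomy group were smaller than $\Sp_m$, then by the theorems of de Rham and Berger $\tilde Y$ would be flat or a product of two hyperk\"ahler manifolds. Euclidean space contains no compact minimal submanifold, so it would be a product. The projection $\Pi$ of $T\tilde Y$ onto one factor is parallel and commutes with all the complex structures. Now $T\tilde Y|_P$ is a holomorphic extension of $T^*P$ by $TP$, and $\Hom(TP,T^*P)=0$, ${\rm End}(TP)=\C$. Hence $\Pi$ preserves $TP$ and acts on it by $0$ or $1$. As $T\tilde Y|_P=TP\oplus J\,TP$ for a complex structure $J$ orthogonal to $I$, we get $\Pi=0$ or $1$, a contradiction.
\qed

{\bf Remark.} For $m$ odd, Table 1 of \cite{MS} contains $\Sp_m\times\Z_d$ only when $d$ divides $m+1$. By Theorem \ref{complete}, in the non--compact case the groups with $m$ odd, $d\le m$ and $d\nmid m+1$ must be added, even for complete metrics. The first of them is $\Sp_3\times\Z_3\subset\SU_6$. The other formulation of \cite[Theorem 4.2]{MS}, in terms of lifts of the holonomy group to the spin group, is not affected.

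\end{document}
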